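# The Limits of Reducing $T$-Tours to TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traub, Vygen, and Zenklusen showed that an $\alpha$-approximation algorithm for TSP, called only on subgraphs of the input, yields an $(\alpha+\varepsilon)$-approximation algorithm for Path TSP and for $T$-tours with constant $|T|$. We prove that their theorem does not extend to unbounded $|T|$ unless P = NP, even for unit lengths. On subcubic graphs of girth at least $g$, TSP has a $(1+2/g)$-approximation algorithm, while the $T$-tour problem is NP-hard to approximate within a constant that does not depend on $g$.

We complement this with two algorithms for an unbounded number of terminals. The first finds a $T$-tour of length at most $\frac32$ times the optimum plus $25$ times the total length of the $|T|$ longest edges of a minimum spanning tree. The second improves the approximation ratio for the general $\Phi$-TSP from $4$ to $3$. We do not settle whether the $T$-tour problem has a $\frac32$-approximation algorithm.

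## 1 Introduction

Let $G=(V,E)$ be a connected graph with edge lengths $\ell:E\to\mathbb{Q}_{\ge0}$, and let $T\subseteq V$ have even cardinality. A *$T$-tour* is a multi-set of edges that connects all vertices and has odd degree exactly at the vertices of $T$. Finding a shortest $T$-tour is the Traveling Salesman Problem (TSP) if $T=\emptyset$, and Path TSP if $|T|=2$.

For TSP, the ratio $\frac32$ of Christofides [7] and Serdyukov [22] was slightly improved by Karlin, Klein, and Oveis Gharan [14]. Path TSP lagged behind for decades, until dynamic programming brought it to $\frac32+\varepsilon$ [24] and then to $\frac32$ [26]. Traub, Vygen, and Zenklusen [25] then reduced Path TSP to TSP with an arbitrarily small loss. Li [16] recently obtained such a reduction for the asymmetric problem.

The reduction of [25] has two notable features. It calls the TSP algorithm only on subgraphs of the input, so it works within every class of instances that is closed under taking subgraphs. It also covers $T$-tours, and a more general problem called $\Phi$-TSP, as long as the number of terminals is constant.

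Much less is known when $|T|$ is part of the input. The ratio was lowered from $\frac53$ to $\frac{13}{8}$ by Cheriyan, Friggstad, and Gao [6], to $\frac85$ by Sebő [19], and to $\frac{11}{7}$ by Traub [23]. For unit lengths, Sebő and Vygen [20] achieved $\frac32$. The concluding section of [25] singles out this gap, and it suggests the following question:

> Is the restriction to a constant number of terminals an artifact of the proof?

It is not. We exhibit subgraph-closed classes on which TSP is almost exactly solvable and the $T$-tour problem is not.

### 1.1 Our results

Let $\mathcal G_g$ be the class of unit-length graphs with maximum degree at most $3$ and no cycle of length less than $g$. This class is closed under taking subgraphs.

**Theorem 1.** *There is a constant $\delta>0$ such that the following holds for every integer $g\ge3$.*

1. *TSP on $\mathcal G_g$ has a polynomial-time $(1+2/g)$-approximation algorithm.*
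2. *The $T$-tour problem on $\mathcal G_g$ is NP-hard to approximate within any factor less than $1+\delta$.*

An *$(\alpha,\varepsilon)$-subgraph reduction* is a polynomial-time oracle algorithm with the following property. Given any $\alpha$-approximation algorithm for TSP as its oracle, it calls the oracle only on subgraphs of $(G,\ell)$ and returns an $(\alpha+\varepsilon)$-approximate $T$-tour. For bounded $|T|$, such reductions exist for all $\alpha>1$ and $\varepsilon>0$ [25].

**Corollary 2.** *Let $\alpha>1$ and $\varepsilon>0$ with $\alpha+\varepsilon<1+\delta$. Unless P = NP, the $T$-tour problem has no $(\alpha,\varepsilon)$-subgraph reduction, even for unit lengths.*

*Proof.* Choose $g\ge 2/(\alpha-1)$. On inputs from $\mathcal G_g$, every oracle call can be answered in polynomial time by part 1 of Theorem 1. The reduction then contradicts part 2. ∎

The hardness comes from about one connectivity decision per terminal. Our second result says that Christofides' ratio extends to every $T$ if we pay for that many edges.

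**Theorem 3.** *There is a polynomial-time algorithm that computes a $T$-tour of length at most*
$$\tfrac32\,\ell(\mathrm{OPT})+25M,$$
*where $M$ is the total length of the $|T|$ longest edges of a minimum spanning tree (of all its edges if $T=V$).*

The exponent in the running time does not depend on $|T|$. In particular, if $b$ is the length of a longest edge in a minimum spanning tree, the ratio is $\frac32+o(1)$ whenever $|T|=o(\ell(\mathrm{OPT})/b)$.

Finally, [25] gave a $4$-approximation algorithm for $\Phi$-TSP with arbitrary interfaces (defined in Section 7) and asked for a better ratio.

**Theorem 4.** *$\Phi$-TSP has a polynomial-time $3$-approximation algorithm.*

These results fall short of determining the approximability of $T$-tours. The constant $\delta$ is small, and Corollary 2 says nothing about larger $\alpha$ or about reductions that build new graphs. Theorem 3 improves on $\frac{11}{7}$ only when $M<\ell(\mathrm{OPT})/350$.

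### 1.2 Organization of the paper

Section 2 fixes notation, and Section 3 explains the ideas and their origins. Theorem 1 is proved in Section 4. Section 5 develops the rounding procedure behind Theorem 3, whose proof is completed in Section 6. Section 7 proves Theorem 4, and Section 8 lists open problems.

## 2 Preliminaries

We write $n=|V|$, and $\mathrm{OPT}$ denotes an optimum solution. We may assume that it uses no edge more than twice. For $U\subseteq V$, the cut $\delta(U)$ consists of the edges with exactly one end in $U$. For a partition $\mathcal W$ of $V$, the set $\delta(\mathcal W)$ consists of the edges between different parts.

For a multi-set $F$ of edges, $\mathrm{odd}(F)$ is its set of odd-degree vertices and $\kappa(F)$ is the number of connected components of $(V,F)$. We call $F$ a *$Q$-join* if $\mathrm{odd}(F)=Q$. A set $U$ is *$T$-odd* if $|U\cap T|$ is odd, and *$T$-even* otherwise. A $T$-join meets $\delta(U)$ an odd number of times if and only if $U$ is $T$-odd.

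We use two results of Edmonds and Johnson [10], valid for nonnegative lengths. A shortest $Q$-join can be computed in polynomial time. Its length is at most $\ell(z)$ for every $z\in\mathbb R^E_{\ge0}$ with $z(\delta(U))\ge1$ for all $Q$-odd sets $U$.

**Lemma 5.** *In a connected unit-length graph, the length of a shortest $T$-tour is the minimum of*
$$\mathrm{val}(A):=|A|+2(\kappa(A)-1)$$
*over all $T$-joins $A\subseteq E$ without repeated edges.*

*Proof.* Adding two copies of $\kappa(A)-1$ suitable edges turns $A$ into a $T$-tour. Conversely, the edges of odd multiplicity in a $T$-tour form a $T$-join $A$. The tour contains at least $\kappa(A)-1$ further edges, each at least twice. ∎

## 3 Overview of approach

### 3.1 Why many terminals make a difference

The only nonlinear term in Lemma 5 is the number of components. If $T=\emptyset$, every component of $A$ is an isolated vertex or contains a cycle. In a subcubic graph, the number of isolated vertices is linear in $A$, and large girth makes the other components rare. TSP then becomes essentially a matching problem. This view through even subgraphs is standard for subcubic graphs [8, 9].

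With terminals, a component of $A$ can be a path between two vertices of $T$, and large girth does not make such components rare. We use them to encode Max-Cut. Every vertex of a Max-Cut instance becomes a long cycle, which $A$ should contain entirely or not at all. Every edge becomes many paths between two such cycles. A path costs one unit less if exactly one of its two cycles is in $A$.

As in hardness proofs for TSP [15], we force a path into the solution by making it long. The difficulty is that its length must not grow with $g$, or the gap would vanish. A solution can therefore afford to switch between using and not using a cycle many times. We attach the paths pseudo-randomly, so that switching gains almost nothing. Short cycles are then removed by the deletion method of Erdős [11].

### 3.2 Approaching Christofides' ratio

Let $x$ be a solution of the standard LP relaxation. Parity can be corrected with the vector $x/2$, except on cuts of value less than $2$. We repair these cuts by raising a shortest edge in each of them.

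To recover the cost of this repair, we delete tree edges that are alone in such a cut. Deleting these edges and anticipating the cost of reconnection is an idea of Sebő and van Zuylen [21], which Traub [23] adapted to $T$-tours. We choose the repair so that each deletion recovers twice the amount spent on its cut.

It would thus suffice to have exactly one edge in half of the repaired cuts, by weight. A convex combination of $T$-tours has this property, because a $T$-tour meets such a cut either once or at least three times. The repaired cuts form a laminar family, which we split into $O(|T|)$ chains. On each chain we use a dynamic program in the spirit of [24, 26], and treating the chains independently causes the additive error.

The dynamic program either finds a good forest or certifies that $x$ is not a convex combination of $T$-tours. In the second case we cut off $x$, following the round-or-cut paradigm (see, e.g., [2]).

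## 4 Separating $T$-tours from TSP

### 4.1 Few terminals are easy on $\mathcal G_g$

**Lemma 6.** *For a connected graph in $\mathcal G_g$, a $T$-tour of length at most $|\mathrm{OPT}|+|T|+2n/g$ can be computed in polynomial time.*

*Proof.* Let $\beta(A)=|A|-n+\kappa(A)$ be the cyclomatic number of $(V,A)$. Then
$$\mathrm{val}(A)=2(n-1)-|A|+2\beta(A).$$
Let $A\subseteq E$ be a $T$-join of maximum cardinality. It is the complement of a minimum $(T\triangle\mathrm{odd}(E))$-join. Since $\beta\ge0$, Lemma 5 gives $\mathrm{val}(A)\le|\mathrm{OPT}|+2\beta(A)$.

A component of $(V,A)$ with $n_3$ vertices of degree $3$ has cyclomatic number at most $1+n_3/2$. All vertices of degree $3$ belong to $T$, and at most $n/g$ components contain a cycle. Hence $\beta(A)\le n/g+|T|/2$. ∎

For $T=\emptyset$ and $n\ge2$ we have $|\mathrm{OPT}|\ge n$, so part 1 of Theorem 1 follows. The lemma also shows that the hard instances of part 2 need a linear number of terminals.

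### 4.2 The construction

We start from the gap version of Max-Cut in cubic graphs.

**Theorem 7** ([3]; see also [1]). *There is a constant $\gamma\in(0,1]$ such that the following is NP-hard. Given a cubic graph $H$ with $m$ edges and a number $c\ge0$, distinguish between $\mathrm{maxcut}(H)\ge c$ and $\mathrm{maxcut}(H)\le c-\gamma m$.*

Parallel edges in $H$ do no harm below. Define
$$\eta=\frac\gamma8,\qquad B=\lceil\eta^{-2}\rceil,\qquad \Lambda=6B+4,\qquad \delta=\frac{\gamma}{2(\Lambda+3)}.$$
None of these constants depends on $g$. Given $g$, let
$$Q=2\sum_{j=1}^{g}(4\cdot3^g)^j,$$
and let $N$ be a multiple of $B$ with $N\ge\max\{2g,\ 2\eta^{-2},\ 4(6Q+4)/\gamma\}$.

For each vertex $v$ of $H$, create a cycle $C_v$ on $3N$ vertices, called *ports*. Divide it into $N/B$ *blocks* of $3B$ consecutive ports. In each block, assign $B$ ports to each of the three edges of $H$ at $v$. Let $P_{v,e}$ be the set of the $N$ ports of $C_v$ assigned to $e$.

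For an edge $e=uv$ of $H$, call a bijection $\pi:P_{u,e}\to P_{v,e}$ *mixing* if
$$|\pi(X)\cap Y|\ \ge\ \frac{|X|\,|Y|}{N}-\eta N \tag{1}$$
whenever $X\subseteq P_{u,e}$ and $Y\subseteq P_{v,e}$ are the ports assigned to $e$ in some unions of blocks. We regard $\pi$ as a matching.

**Lemma 8.** *In polynomial time we can find, for every edge $e$ of $H$, a mixing bijection $\pi_e$ and a submatching $\pi'_e\subseteq\pi_e$ with at least $N-Q$ edges, such that the cycles $C_v$ and the matchings $\pi'_e$ together form a graph in $\mathcal G_g$.*

*Proof.* The cycles $C_v$ alone form a graph in $\mathcal G_g$. We add the matchings one at a time. Every port receives at most one matching edge, so the graph stays subcubic. Consider an edge $e=uv$ and a uniformly random bijection $\pi$.

For fixed $X$ and $Y$, the variable $|\pi(X)\cap Y|$ is hypergeometric. By Hoeffding's inequality for sampling without replacement [12], (1) fails with probability at most $\exp(-2\eta^2N)$. There are $4^{N/B}$ pairs $(X,Y)$. So $\pi$ fails to be mixing with probability at most $\exp(-(2-\ln4)\eta^2N)<\frac12$.

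Next consider the cycles of length less than $g$ after adding $\pi$. Such a cycle alternates between $j$ edges of $\pi$ and $j$ paths of the old graph, where $1\le j<g$. It is determined by these paths, taken in order and with their directions. Each path has at most $2N$ possible first vertices and at most $3^g$ continuations. The $j$ required edges all belong to $\pi$ with probability at most $(N-j)!/N!\le(2/N)^j$. Thus the expected number of short cycles is at most $Q/2$.

By Markov's inequality, some mixing bijection creates at most $Q$ short cycles. As $N$ is a constant, we find one by trying all bijections. Deleting one of its edges from each short cycle gives $\pi'_e$. ∎

Replace every edge of every $\pi'_e$ by a path with $\Lambda$ edges, called a *link*. Let $T$ be the set of ends of links, and let $p$ be the number of links. Then
$$m(N-Q)\le p\le mN.$$

If the graph is disconnected, join its components by a minimum number of new edges, attached to distinct inner vertices of links. These edges are bridges with $T$-even sides, so they belong to no $T$-join without repeated edges. The resulting graph $G$ is connected and belongs to $\mathcal G_g$.

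### 4.3 Proof of Theorem 1, part 2

Define
$$Y_0=\Lambda p+N(2m-c)+(4Q+2)m .$$

**Lemma 9.** *If $\mathrm{maxcut}(H)\ge c$, then $|\mathrm{OPT}|\le Y_0$.*

*Proof.* Let $S\subseteq V(H)$ define a cut with $c'\ge c$ edges. Let $A$ consist of all links and of the cycles $C_v$ with $v\in S$. This is a $T$-join with $\Lambda p+3N|S|$ edges.

Its components are of three kinds:

- at most $|V(H)|\le m$ components that contain one of the chosen cycles;
- at most $N\,|E(H-S)|$ links between two unchosen cycles;
- at most $2Qm$ isolated ports without a link.

Since $H$ is cubic, $3|S|+2|E(H-S)|=2m-c'$. Hence $\mathrm{val}(A)\le Y_0$. ∎

**Lemma 10.** *If $\mathrm{maxcut}(H)\le c-\gamma m$, then $|\mathrm{OPT}|\ge Y_0+\frac\gamma2Nm$.*

*Proof.* Let $A\subseteq E$ be a $T$-join. Inner vertices of links are not in $T$, so every link is either contained in $A$ (*present*) or disjoint from $A$ (*missing*). Let $b$ be the number of missing links.

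Consider a port that is not an end of a missing link. By parity, $A$ contains both or neither of its two cycle edges. We call the port *on* in the first case and *off* in the second. The number of cycle edges in $A$ is at least the number of ports that are on.

We distribute $|A|+2\kappa(A)$ among the links. A present link receives $\Lambda$ for its edges and $1$ for each end that is on. If both ends are off, the link is a component of $(V,A)$ and receives $2$ more. So a present link receives $\Lambda+1$ if exactly one end is on, and $\Lambda+2$ otherwise. A missing link receives $2(\Lambda-1)$ for its isolated inner vertices. If $s$ is the number of present links with exactly one end on, we obtain
$$\mathrm{val}(A)+2\ \ge\ (\Lambda+2)p-s+(\Lambda-4)b. \tag{2}$$

Call a block *clean* if it contains no end of a missing link. Consecutive ports share an edge, so the ports of a clean block are all on or all off. Let $X$ be the union of the clean blocks that are on, and let $q_v$ be the fraction of the blocks of $C_v$ that lie in $X$.

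By (1), for an edge $e=uv$ of $H$, the number of pairs of $\pi_e$ with exactly one end in $X$ is at most
$$N(q_u+q_v-2q_uq_v)+2\eta N .$$
The sum of $q_u+q_v-2q_uq_v$ over all edges of $H$ is the expected size of the cut obtained by choosing each $v$ independently with probability $q_v$. It is therefore at most $\mathrm{maxcut}(H)$.

At most $2b$ blocks are not clean, and at most $6Bb$ links have an end in such a block. Hence
$$s\ \le\ N\cdot\mathrm{maxcut}(H)+2\eta Nm+6Bb .$$

Insert this into (2). The terms with $b$ cancel because $\Lambda-4=6B$. Using $p\ge m(N-Q)$, we get
$$\mathrm{val}(A)\ \ge\ \Lambda p+N(2m-c)+\tfrac34\gamma Nm-2Qm-2\ \ge\ Y_0+\tfrac34\gamma Nm-(6Q+4)m .$$
By the choice of $N$, this is at least $Y_0+\frac\gamma2Nm$. Lemma 5 completes the proof. ∎

Since $Y_0\le(\Lambda+3)Nm$, the bound in Lemma 10 is at least $(1+\delta)Y_0$. An algorithm with ratio less than $1+\delta$ would thus distinguish the two cases of Theorem 7. This proves Theorem 1. ∎

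## 5 Turning a forest into a $T$-tour

For $T=\emptyset$, Theorem 3 is Christofides' theorem. So let $T\ne\emptyset$, and scale the lengths to integers. Fix a vertex $\rho$. Order the edges by nondecreasing length, and let $K$ be the minimum spanning tree that Kruskal's algorithm finds in this order. The first edge of every cut belongs to $K$.

Let $\lambda$ be the length of the $|T|$-th longest edge of $K$, with $\lambda=0$ if $T=V$. Let
$$\Delta=\sum_{e\in K}\max\{0,\ell(e)-\lambda\}.$$
Then $M=|T|\lambda+\Delta$.

### 5.1 Repairing the narrow cuts

Let $P$ be the set of all $x\in[0,2]^E$ with
$$x(\delta(\mathcal W))\ge|\mathcal W|-1\quad\text{for all partitions }\mathcal W\text{ of }V,$$
$$x(\delta(U))\ge2\quad\text{for all $T$-even sets }\emptyset\ne U\subsetneq V .$$
It contains the incidence vector of $\mathrm{OPT}$. The partition constraints can be separated in polynomial time [18, Section 50.5]. They imply that every cut has value at least $1$. All cuts of value less than $2$ can then be listed in polynomial time [17], so we can separate over $P$.

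Given $x\in P$, call a nonempty set $U\subseteq V\setminus\{\rho\}$ *narrow* if $x(\delta(U))<2$. Narrow sets are $T$-odd, and it is well known that they form a laminar family. Indeed, if narrow sets $U,U'$ cross, then either $U\cap U'$ and $U\cup U'$ are both $T$-even, or $U\setminus U'$ and $U'\setminus U$ are. In both cases the two corresponding cuts have total value at most $x(\delta(U))+x(\delta(U'))<4$, a contradiction.

**Lemma 11.** *Given $x\in P$, we can compute in polynomial time a family $\mathcal L$ of narrow sets, distinct edges $e_U\in K$, and numbers $r_U\in(0,\frac12]$ for $U\in\mathcal L$, such that*
$$z=\tfrac12x+\sum_{U\in\mathcal L}r_U\,\chi^{e_U}$$
*has the following properties.*

1. *$z(\delta(W))\ge1$ for all $\emptyset\ne W\subsetneq V$.*
2. *For $U\in\mathcal L$, we have $z(\delta(U))=1$, and $e_U$ is a shortest edge of $\delta(U)$.*

*Proof.* Start with $z=x/2$ and scan the edges from last to first. When scanning $e$, consider the narrow sets whose cut has $e$ as its first edge. If there are any, let $U$ be one that minimizes $z(\delta(U))$. If this value is less than $1$, add $U$ to $\mathcal L$, set $e_U=e$ and $r_U=1-z(\delta(U))$, and increase $z_e$ by $r_U$. We have $r_U\le\frac12$ because $x(\delta(U))\ge1$.

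After this step, all cuts considered have value at least $1$. No edge scanned later belongs to them, so their values never change again. Cuts that are not narrow have value at least $1$ from the start. ∎

### 5.2 Admissible pairs

A *weighted family* $(\mathcal L,w)$ consists of a laminar family $\mathcal L$ of $T$-odd subsets of $V\setminus\{\rho\}$ and weights $w_U\in\{0,\frac\lambda n,\frac{2\lambda}n,\dots,\lambda\}$.

Partition $\mathcal L$ into maximal chains $U_0\subsetneq\dots\subsetneq U_k$ in which $U_{i-1}$ is the only child of $U_i$ for all $i$. Call the two ends $U_0$ and $U_k$ of each chain *special*, and let $\mathcal S$ be the family of special sets. Every chain starts with a minimal set or with a set that has at least two children. The minimal sets are disjoint and meet $T$. So there are fewer than $2|T|$ chains, and
$$|\mathcal S|\le4|T| .$$

For $\mathcal D\subseteq\mathcal L$, the *cells* of $\mathcal D$ are obtained by taking each $U\in\mathcal D\cup\{V\}$ and removing all its proper subsets in $\mathcal D$. If $\mathcal D$ contains no special set, all $|\mathcal D|+1$ cells are nonempty. This is because every non-special set has exactly one child in $\mathcal L$, and no member of $\mathcal L$ contains $\rho$.

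**Definition 12.** A pair $(F,\mathcal D)$ of a forest $F\subseteq E$ and a family $\mathcal D\subseteq\mathcal L\setminus\mathcal S$ is *admissible* if

1. $F\cap\delta(U)=\emptyset$ for all $U\in\mathcal S$, and
2. for each $U\in\mathcal D$, the set $F\cap\delta(U)$ consists of a single edge $f_U$, and these edges are distinct.

Its *value* is
$$\Psi(F,\mathcal D)=\ell(F)+2\lambda(\kappa(F)-1)-w(\mathcal D).$$

To a point $x\in P$ we associate the following weighted family. The family $\mathcal L$ is that of Lemma 11, and $w_U$ is the largest allowed weight not exceeding $2r_U\ell(e_U)$. Since $r_U\le\frac12$,
$$0\le 2r_U\ell(e_U)-w_U\le\frac\lambda n+\max\{0,\ell(e_U)-\lambda\}.$$
The edges $e_U$ are distinct edges of $K$, so
$$\sum_{U\in\mathcal L}2r_U\ell(e_U)\le w(\mathcal L)+\lambda+\Delta. \tag{3}$$

### 5.3 Deleting and reconnecting

**Lemma 13.** *Let $x\in P$, and let $(F,\mathcal D)$ be admissible for the weighted family of $x$. Then we can compute in polynomial time a $T$-tour of length at most*
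$$\Psi(F,\mathcal D)+\tfrac12\ell(x)+\tfrac12w(\mathcal L)+\tfrac12\lambda+\tfrac52\Delta .$$

*Proof.* Let $F'=F\setminus\{f_U:U\in\mathcal D\}$. For an edge $e$, let $\mathcal D(e)=\{U\in\mathcal D:e\in\delta(U)\}$. Let $h(e)$ be the maximum of $\ell(f_U)$ over $U\in\mathcal D(e)$, or $0$ if $\mathcal D(e)$ is empty. Following [21], define
$$\ell^*(e)=\ell(e)+2\Big(\sum_{U\in\mathcal D(e)}\ell(f_U)-h(e)\Big).$$

Compute an $(\mathrm{odd}(F')\triangle T)$-join $J$ of minimum $\ell^*$-length. Start with the multi-union of $F'$ and $J$. For every $e\in J$, add two copies of $f_U$ for all $U\in\mathcal D(e)$, except for one $U$ with $\ell(f_U)=h(e)$. The result is a $T$-join $R$ of length $\ell(F')+\ell^*(J)$.

*Connectivity.* We claim that $\kappa(R)\le\kappa(F)$. The edge $f_U$ lies in $\delta(U)$ and in no other cut of $\mathcal D$. Hence these edges form a tree whose nodes are the cells of $\mathcal D$. For any edge $e$, the sets in $\mathcal D(e)$ correspond to the edges of the tree path between the cells of its ends. So an edge $e\in J$ and the edges doubled for it connect all cells on this path.

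Every $U\in\mathcal D$ is $T$-odd, and $F'$ avoids $\delta(U)$. Thus $J$ meets $\delta(U)$, and the paths cover the whole tree. It follows that the edges added to $F'$ contain a spanning tree on the cells, which has $|\mathcal D|$ edges. Every component of $F'$ lies inside one cell. Therefore $\kappa(R)\le\kappa(F')-|\mathcal D|=\kappa(F)$.

We obtain a $T$-tour by adding two copies of at most $\kappa(F)-1$ edges of $K$. This costs at most $2\lambda(\kappa(F)-1)+2\Delta$.

*Length.* For $t\ge0$, let $\mathcal D_t=\{U\in\mathcal D:\ell(f_U)>t\}$. Its cells form a partition with $|\mathcal D_t|+1$ parts, and every edge between different parts has $h(e)>t$. The partition constraints give
$$\sum_{e}x_e\,h(e)=\int_0^\infty x(\{e:h(e)>t\})\,dt\ \ge\ \int_0^\infty|\mathcal D_t|\,dt=\sum_{U\in\mathcal D}\ell(f_U).$$
Moreover, $h(e_U)\ge\ell(f_U)$ for $U\in\mathcal D$. Hence
$$\sum_e z_e\,h(e)\ \ge\ \sum_{U\in\mathcal D}\big(\tfrac12+r_U\big)\ell(f_U).$$

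By part 1 of Lemma 11 we have $\ell^*(J)\le\ell^*(z)$. Using $z(\delta(U))=1$ from part 2,
$$\ell^*(z)=\ell(z)+2\sum_{U\in\mathcal D}\ell(f_U)-2\sum_ez_e\,h(e)\ \le\ \ell(z)+\sum_{U\in\mathcal D}(1-2r_U)\,\ell(f_U).$$
Since $2r_U\ell(f_U)\ge2r_U\ell(e_U)\ge w_U$, this yields
$$\ell(R)\le\ell(F)+\ell(z)-w(\mathcal D).$$
Finally, (3) gives $\ell(z)\le\frac12\big(\ell(x)+w(\mathcal L)+\lambda+\Delta\big)$. Adding the cost of the doubled edges of $K$ proves the lemma. ∎

## 6 Finding a good forest

### 6.1 The dynamic program

Let $\Psi^*(\mathcal L,w)$ be the minimum value of an admissible pair. The pair $(\emptyset,\emptyset)$ is always admissible.

**Lemma 14.** *Given a weighted family, an admissible pair of minimum value can be computed in polynomial time.*

*Proof.* Every edge of an admissible forest lies inside a cell of $\mathcal S$. Each non-special set belongs to a chain $U_0\subsetneq\dots\subsetneq U_k$, and the only cell of $\mathcal S$ that it splits is $U_k\setminus U_0$. So we can minimize $\Psi+2\lambda$ separately in every cell of $\mathcal S$.

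For $Y\subseteq V$, let $\mu(Y)$ be the minimum, over all spanning forests of $G[Y]$, of the length plus $2\lambda$ times the number of components. It is attained by running Kruskal's algorithm on the edges shorter than $2\lambda$. A cell $Y$ that is split by no set of $\mathcal L$ contributes $\mu(Y)$.

Now consider a cell $U_k\setminus U_0$. Choosing the members of $\mathcal D$ in this chain means choosing indices $0=i_0<i_1<\dots<i_{q+1}=k$. They divide the cell into layers $Y_j=U_{i_{j+1}}\setminus U_{i_j}$ for $j=0,\dots,q$. An admissible forest consists of an arbitrary forest in each layer and exactly one edge between any two consecutive layers.

Let $d(Y,Y')$ be the length of a shortest edge between $Y$ and $Y'$, or $\infty$ if there is none. The best contribution for the chosen indices is
$$\sum_{j=0}^q\mu(Y_j)+\sum_{j=1}^q\Big(d(Y_{j-1},Y_j)-2\lambda-w_{U_{i_j}}\Big).$$
Each term depends on at most three consecutive indices. Minimizing the sum is therefore a shortest path problem in an acyclic digraph whose nodes are pairs of indices. ∎

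### 6.2 A valid inequality

**Lemma 15.** *For every weighted family $(\mathcal L,w)$, the incidence vector $y$ of every $T$-tour satisfies*
$$\Psi^*(\mathcal L,w)\ \le\ \ell(y)-\sum_{U\in\mathcal L}w_U\,\frac{3-y(\delta(U))}{2}+3\lambda\sum_{U\in\mathcal S}y(\delta(U)). \tag{4}$$

*Proof.* Let $s=\sum_{U\in\mathcal S}y(\delta(U))$. Remove from the tour all edges in special cuts, and let $F$ be a maximal forest in what remains. At most $s$ edges were removed, so $\kappa(F)-1\le s$.

Let $\mathcal L_1=\{U\in\mathcal L:y(\delta(U))=1\}$. Different sets $U,U'\in\mathcal L_1$ have different tour edges in their cuts. Otherwise the tour would avoid $\delta(U\triangle U')$, although it is connected.

Let $\mathcal D$ consist of the sets of $\mathcal L_1$ whose edge was not removed. These sets are not special, and their edges are bridges, so they belong to $F$. Hence $(F,\mathcal D)$ is admissible. As $|\mathcal L_1\setminus\mathcal D|\le s$ and all weights are at most $\lambda$,
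$$\Psi(F,\mathcal D)\le\ell(y)+2\lambda s-w(\mathcal L_1)+\lambda s .$$

For $U\in\mathcal L$, the number $y(\delta(U))$ is odd. So $(3-y(\delta(U)))/2$ equals $1$ if $U\in\mathcal L_1$ and is at most $0$ otherwise. This gives (4). ∎

### 6.3 Proof of Theorem 3

For an integer $\Gamma$, let $P_\Gamma$ be the set of points $x\in P$ that satisfy $\ell(x)\le\Gamma$ and the inequalities (4) for all weighted families. Each of these finitely many inequalities has polynomial encoding length. By Lemma 15, $P_\Gamma$ is nonempty if $\Gamma\ge\ell(\mathrm{OPT})$.

We run the ellipsoid method [13] on $P_\Gamma$ with the following oracle. Given $x$, first check that $x\in P$ and $\ell(x)\le\Gamma$. Then compute the weighted family of $x$, apply Lemma 14, and check (4) for this one family. If any check fails, we have a separating hyperplane.

Suppose that all checks succeed. All sets in $\mathcal L$ are narrow and $|\mathcal S|\le4|T|$, so (4) implies
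$$\Psi^*(\mathcal L,w)\le\ell(x)-\tfrac12w(\mathcal L)+24|T|\lambda .$$
We stop and apply Lemma 13, which returns a $T$-tour of length at most
$$\tfrac32\ell(x)+24|T|\lambda+\tfrac12\lambda+\tfrac52\Delta\ \le\ \tfrac32\Gamma+25M .$$

Thus, in polynomial time, we either find such a tour or conclude that $P_\Gamma=\emptyset$, in which case $\Gamma<\ell(\mathrm{OPT})$. The run fails for $\Gamma=-1$ and succeeds for $\Gamma=2\ell(K)$. Binary search finds an integer $\Gamma$ such that the run succeeds for $\Gamma$ and fails for $\Gamma-1$. Then $\Gamma\le\ell(\mathrm{OPT})$, and the theorem follows. ∎

## 7 A 3-approximation algorithm for $\Phi$-TSP

An *interface* $\Phi=(I,T,\mathcal C)$ consists of sets $T\subseteq I\subseteq V$ with $|T|$ even and a partition $\mathcal C$ of $I$. A *$\Phi$-tour* is a $T$-join $F$ such that $(V,F)$ becomes connected when $I$ is contracted, and every class of $\mathcal C$ lies in one component of $(V,F)$. Here $G$ need not be connected. Feasibility can be checked in linear time [25], so we assume that a $\Phi$-tour exists.

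Call a set $\emptyset\ne S\subsetneq V$ *required* if it is disjoint from $I$ or splits a class of $\mathcal C$. An edge set meets the two connectivity conditions if and only if it meets $\delta(S)$ for every required $S$.

It is shown in [25, Section 7], in the special case $T=\emptyset$, that the indicator function of the required sets is weakly supermodular and that the associated LP can be solved in polynomial time. Hence Jain's algorithm [5] applies. For any nonnegative lengths $\ell'$, it returns a set $F\subseteq E$ that meets all required cuts and satisfies
$$\ell'(F)\le2\min\{\ell'(x):x\in[0,1]^E,\ x(\delta(S))\ge1\text{ for all required }S\}. \tag{5}$$

The algorithm of [25] includes the parity condition in this LP. We gain by fixing parity first, because every remaining required cut is then crossed twice by $\mathrm{OPT}$.

*Proof of Theorem 4.* Compute a shortest $T$-join $J$. Let $\ell'$ be zero on $J$ and equal to $\ell$ elsewhere, and compute $F$ as in (5). Return $J$ together with two copies of $F\setminus J$. This is a $T$-join containing $F$, and hence a $\Phi$-tour.

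Let $x_e=1$ for $e\in J$, and let $x_e$ be half the multiplicity of $e$ in $\mathrm{OPT}$ otherwise. Consider a required set $S$. If $J$ meets $\delta(S)$, then $x(\delta(S))\ge1$. If not, $S$ is $T$-even, so $\mathrm{OPT}$ meets $\delta(S)$ a positive even number of times, and again $x(\delta(S))\ge1$.

Thus (5) gives $\ell(F\setminus J)\le2\ell'(x)\le\ell(\mathrm{OPT})$. The returned tour has length at most $\ell(J)+2\ell(\mathrm{OPT})\le3\ell(\mathrm{OPT})$. ∎

## 8 Conclusions and open problems

The equivalence of Path TSP and TSP within subgraph-closed classes depends on having few terminals. With linearly many terminals it fails already for subcubic unit-length graphs. A reduction from $T$-tours to TSP that works for all $\alpha>1$ would have to call its oracle on graphs other than subgraphs of the input.

The main question remains whether the $T$-tour problem has a $\frac32$-approximation algorithm. Our additive term comes from discarding the edges that leave a chain and reconnecting with doubled edges. Keeping those edges would disturb the parity of every narrow cut they cross, and we do not know how to control this for many chains at once.

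Another special case of $\Phi$-TSP is TSP with many depots. It has a $(1+1/\sqrt2)$-approximation algorithm [27], and a $\frac32$-approximation algorithm for unit lengths [8]. Our separation relies on odd terminals and does not apply to it, so a subgraph reduction may still exist there. For general $\Phi$-TSP, the bound in Section 7 is tight only if a shortest $T$-join is as long as $\mathrm{OPT}$. Improving on $3$ thus requires a better algorithm for instances close to this case.

## References

[1] P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. *Theoretical Computer Science* 237, 2000.

[2] H.-C. An, M. Singh, and O. Svensson. LP-based algorithms for capacitated facility location. *SIAM Journal on Computing* 46, 2017.

[3] P. Berman and M. Karpinski. On some tighter inapproximability results. *ICALP*, 1999.

[4] M. Karpinski, M. Lampis, and R. Schmied. New inapproximability bounds for TSP. *Journal of Computer and System Sciences* 81, 2015.

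[5] K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. *Combinatorica* 21, 2001.

[6] J. Cheriyan, Z. Friggstad, and Z. Gao. Approximating minimum-cost connected $T$-joins. *Algorithmica* 72, 2015.

[7] N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.

[8] N. Dahlmeier, R. Luqué, P. Pabst, and L. Vargas Koch. Approximation algorithms for Graphic Multi-Depot TSP and Graphic Multi-Path TSP. arXiv:2610.16893, 2026.

[9] Z. Dvořák, D. Král', and B. Mohar. Graphic TSP in cubic graphs. *STACS*, 2017.

[10] J. Edmonds and E. L. Johnson. Matching, Euler tours and the Chinese postman. *Mathematical Programming* 5, 1973.

[11] P. Erdős. Graph theory and probability. *Canadian Journal of Mathematics* 11, 1959.

[12] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 1963.

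[13] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1993.

[14] A. R. Karlin, N. Klein, and S. Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. *STOC*, 2021.

[15] M. Lampis. Improved inapproximability for TSP. *Theory of Computing* 10, 2014. See also [4].

[16] H. Li. Reducing Asymmetric Path TSP to Asymmetric TSP. arXiv:2611.21453, 2026.

[17] H. Nagamochi, K. Nishimura, and T. Ibaraki. Computing all small cuts in an undirected network. *SIAM Journal on Discrete Mathematics* 10, 1997.

[18] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

[19] A. Sebő. Eight-fifth approximation for the path TSP. *IPCO*, 2013.

[20] A. Sebő and J. Vygen. Shorter tours by nicer ears. *Combinatorica* 34, 2014.

[21] A. Sebő and A. van Zuylen. The salesman's improved paths through forests. *Journal of the ACM* 66, 2019.

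[22] A. I. Serdyukov. On some extremal walks in graphs (in Russian). *Upravlyaemye Sistemy* 17, 1978.

[23] V. Traub. Improving on Best-of-Many-Christofides for $T$-tours. arXiv:2009.09743, 2020.

[24] V. Traub and J. Vygen. Approaching $\frac32$ for the $s$-$t$-path TSP. *Journal of the ACM* 66, 2019.

[25] V. Traub, J. Vygen, and R. Zenklusen. Reducing Path TSP to TSP. arXiv:1907.10376, 2019.

[26] R. Zenklusen. A 1.5-approximation for Path TSP. *SODA*, 2019.

[27] J. Zhao, Y. Liu, and M. Xiao. A $(1+1/\sqrt2)$-approximation for the multiple-depot traveling salesman problem. arXiv:2609.19537, 2026.
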